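\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\W}{{\bf W}}
\newcommand{\B}{{\bf B}}
\newcommand{\X}{{\bf X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{{\bf 1}}

\title{\bf Spectral equivalence of Gaussian\\ random functions: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Nazarov and Nikitin that the pinned and the centered Brownian sheets have the same Karhunen--Lo\`eve eigenvalues in every dimension. It consists of one application of Parseval's identity and one of Fubini's theorem, and it also relates the eigenfunctions. The same two steps yield their results for weighted, fractional, integrated and detrended random functions.
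\end{abstract}

\section{Introduction}

Squared $L_2$-norms of Gaussian random functions occur as limits of test statistics and are a central object in small ball theory, see the survey \cite{NP}. The law of such a norm is governed by the eigenvalues of the covariance operator. Following Nazarov and Nikitin \cite{NN}, we call two zero-mean Gaussian random functions {\it spectrally equivalent}, and write ${\bf X}\sim{\bf Y}$, if their covariance operators have the same non-zero eigenvalues, multiplicities included.

Let $\W$ be the Brownian sheet on the cube $C=[0,1]^d$, and let
$$
\B(x)=\W(x)-\W(\one)\prod_{k=1}^d x_k,\qquad
\overline{\W}(x)=\W(x)-\int\limits_C\W(y)\,dy
$$
be the pinned and the centered sheets. The basic relation of the subject is
\begin{equation}\label{main}
\B\sim\overline{\W}.
\end{equation}
For $d=1$ it was proved by Donati-Martin and Yor \cite{DY}; the two spectra can also be computed explicitly, see \cite{BNO}, \cite{Deh}. For $d=2$ it appears in the papers of Deheuvels, Peccati and Yor \cite{DPY} and of Peccati and Yor \cite{PY}. For arbitrary $d$ it is \cite[Theorem 3.3]{NN}, and the other theorems of that paper are variations on it.

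We know of two methods that work in every dimension. The first \cite{DY}, \cite{DPY}, \cite{PY} represents the fields by Wiener integrals and applies a stochastic Fubini theorem, proved by Laplace transforms or by cumulants. This gives the equality in law of the norms, from which the eigenvalues are then recovered, see \cite[Theorem 1.2]{Deh}. The second method \cite{NN} is shorter. It expresses both covariance operators through operators of integration, reflection and projection, rearranges these expressions into the forms $AB$ and $BA$, and invokes the theorem that such products have the same non-zero eigenvalues with the same multiplicities.

Our aim is to prove (\ref{main}) directly from the covariance function of $\W$. We expand the indicator of a box in the eigenbasis of $\overline{\W}$. This basis contains the constant function, and {\it the term of the constant in Parseval's identity is exactly the term removed by pinning}. The remaining terms form the spectral decomposition of the covariance of $\B$. The argument needs no stochastic integrals, no operator identities and no theorem comparing two spectra. Its only input from spectral theory is the existence of an eigenbasis.

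The ingredients are classical. Expanding a covariance by means of an orthonormal basis is standard, see \cite{LP} for a general account. Carrying an eigenbasis through a kernel to obtain a second orthogonal system is Schmidt's idea \cite{Sch}, and the same duality underlies both earlier methods. The indicator of our box is the kernel of the operator ${\bf TS}$ of \cite{NN}. What we contribute is the short route from these ingredients to (\ref{main}).

\medskip

The paper is organized as follows. Section 2 fixes notation and records one elementary observation. Section 3 opens with the proof of (\ref{main}), which uses nothing else. The rest of Section 3 and Sections 4 and 5 recover the other theorems of \cite{NN}, some in a more general form. Section 6 concerns the $\omega^2$-statistic.

\medskip

Fields on $C$ are set in bold type, and processes on $[0,1]$ in ordinary type. We write $\one=(1,\dots,1)$, understand inequalities between points coordinatewise, and denote by $|D|$ the volume of $D$ and by $(\cdot,\cdot)$ the inner product of the real space $L_2(C)$.

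\section{Some preliminaries}

All our random functions are measurable, Gaussian, of zero mean, and satisfy $\E\|\X\|^2<\infty$. The symbol $K_\X$ stands both for the covariance function $\E\X(x)\X(y)$ and for the integral operator with this kernel. Thus
$$
(K_\X u,v)=\E(\X,u)(\X,v).
$$
This operator is compact and self-adjoint, so it has an orthonormal eigenbasis. By the definitions of $\W$ and $\B$,
\begin{equation}\label{cov}
K_\W(x,y)=\prod_{k=1}^d\min\{x_k,y_k\},\qquad
K_\B(x,y)=K_\W(x,y)-\prod_{k=1}^d x_k\prod_{k=1}^d y_k.
\end{equation}

\begin{prop}\label{orth}
Let $K_\X(x,y)=\sum_j f_j(x)f_j(y)$ for all $x,y\in C$, where the functions $f_j\in L_2(C)$ are pairwise orthogonal. Then the non-zero eigenvalues of $K_\X$, with multiplicities, are the non-zero numbers $\|f_j\|^2$, with eigenfunctions $f_j$.
\end{prop}

\begin{proof}
By the Cauchy--Schwarz inequality the partial sums are dominated by $K_\X(x,x)^{1/2}K_\X(y,y)^{1/2}$, so termwise integration gives $K_\X u=\sum_j(u,f_j)f_j$. Hence $K_\X f_j=\|f_j\|^2f_j$, and $K_\X u=0$ if $u$ is orthogonal to all $f_j$.
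\end{proof}

\section{Spectral equivalence of pinned and centered fields}

Since $(\overline{\W},1)=0$, the operator $K_{\overline{\W}}$ annihilates constants. We may therefore choose its orthonormal eigenbasis in the form $1,e_1,e_2,\dots$, with eigenvalues $0,\lambda_1,\lambda_2,\dots$. For $x\in C$ put
$$
D_x=\{z\in C:\ x+z\ge\one\},\qquad f_j(x)=\int\limits_{D_x}e_j(z)\,dz.
$$

\begin{theorem}\label{ThMain}
For every $d\ge1$ the pinned and the centered Brownian sheets are spectrally equivalent:
$$
\B\sim\overline{\W}.
$$
Moreover, the functions $\lambda_j^{-1/2}f_j$ with $\lambda_j>0$ are corresponding orthonormal eigenfunctions of $K_\B$.
\end{theorem}

\begin{proof}
The box $D_x$ has sides $x_1,\dots,x_d$ and a corner at $\one$, so $|D_x|=\prod_kx_k$ and $|D_x\cap D_y|=K_\W(x,y)$. By (\ref{cov}) and Parseval's identity for the indicators of $D_x$ and $D_y$, in which the constant function contributes $|D_x|\,|D_y|$,
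$$
K_\B(x,y)=|D_x\cap D_y|-|D_x|\,|D_y|=\sum_{j\ge1}f_j(x)f_j(y).
$$
Next, $x\in D_z$ if and only if $z\in D_x$, and $(\W,e_j)=(\overline{\W},e_j)$ because $e_j\perp1$. So Fubini's theorem gives
$$
(f_i,f_j)=\int\limits_C\!\int\limits_C|D_x\cap D_y|\,e_i(x)e_j(y)\,dx\,dy
=\E(\overline{\W},e_i)(\overline{\W},e_j)=\lambda_j\delta_{ij}.
$$
It remains to apply Proposition \ref{orth}.
\end{proof}

\begin{rem}
For $d=1$ one has $e_j(x)=\sqrt2\cos(\pi jx)$ and $\lambda_j=(\pi j)^{-2}$, see \cite[Theorem 1.1]{Deh}. Then $f_j(x)=(-1)^j\sqrt2\sin(\pi jx)/(\pi j)$, and we recognize the sine expansion of the Brownian bridge.
\end{rem}

The proof of (\ref{main}) is now complete. To reach the other results of \cite{NN}, we repeat its two steps with an arbitrary kernel in place of the indicator.

Let $A$ be an integral operator with kernel ${\cal A}\in L_2(C\times C)$. Changing ${\cal A}$ on a null set, we assume that all its sections lie in $L_2(C)$. Define
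$$
\X_A(x)=\int\limits_C{\cal A}(x,z)\,d\W(z),\qquad\text{so that}\qquad
K_{\X_A}(x,y)=\int\limits_C{\cal A}(x,z){\cal A}(y,z)\,dz.
$$
We call ${\cal A}$ the kernel of this field. If a bounded operator $L$ is applied to the paths of $\X_A$, the result has the law of $\X_{LA}$, since both have the covariance operator $LAA^*L^*$.

The adjoint $A^*$ has the kernel ${\cal A}(z,x)$. We denote by $A^\flat$ the operator with the kernel ${\cal A}(\one-z,\one-x)$. The next statement is Schmidt's theorem \cite{Sch}; in terms of norms it is the stochastic Fubini theorem of \cite{DY}, \cite{DPY}.

\begin{prop}\label{flip}
$\X_A\sim\X_{A^*}\sim\X_{A^\flat}$.
\end{prop}

\begin{proof}
Let $u_j$ be an orthonormal eigenbasis of $K_{\X_{A^*}}$, with eigenvalues $\mu_j$, and put $v_j=Au_j$. Parseval's identity and Fubini's theorem give, respectively,
$$
K_{\X_A}(x,y)=\sum_jv_j(x)v_j(y),\qquad
(v_i,v_j)=(K_{\X_{A^*}}u_i,u_j)=\mu_j\delta_{ij}.
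$$
So $\X_A\sim\X_{A^*}$ by Proposition \ref{orth}. Finally, $\X_{A^\flat}(x)$ has the same covariance as $\X_{A^*}(\one-x)$, and reflecting the argument does not change eigenvalues.
\end{proof}

Denote by $\chi(x,z)$ the indicator of $\{z\le x\}$. It is the kernel of $\W$, and it is unchanged by the substitution $(x,z)\mapsto(\one-z,\one-x)$. The following two theorems contain Theorems 3.1 and 3.2 and Remark 3.4 of \cite{NN}, together with the one-parameter extension of (\ref{main}) given there.

\begin{theorem}
Let $f\in L_2(C)$, $a\in\mathbb R$, and ${\bf F}(x)=\int_{z\le x}f(z)\,d\W(z)$. Then
$$
{\bf F}(x)-a\int\limits_C{\bf F}(y)\,dy\ \sim\ f(\one-x)\Big(\W(x)-a\W(\one)\prod_{k=1}^dx_k\Big).
$$
For $d=1$ and $a=1$, both sides are also spectrally equivalent to $f(x)B(x)$.
\end{theorem}

\begin{proof}
The two kernels are
$$
f(z)\Big(\chi(x,z)-a\prod_k(1-z_k)\Big)\qquad\text{and}\qquad
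f(\one-x)\Big(\chi(x,z)-a\prod_kx_k\Big).
$$
The operation $\flat$ interchanges them, so Proposition \ref{flip} applies. For the last claim, reflect the argument in $f(1-x)B(x)$ and recall that the processes $B(1-x)$ and $B(x)$ have the same law.
\end{proof}

\begin{theorem}
Let $\alpha>\frac12$, and let $R_\alpha(x)=\alpha\int_0^x(x-z)^{\alpha-1}\,dW(z)$ be the Riemann--Liouville process. Then
$$
R_\alpha(x)-x^\alpha R_\alpha(1)\ \sim\ R_\alpha(x)-\alpha x^{\alpha-1}\int\limits_0^1R_\alpha(t)\,dt.
$$
\end{theorem}

\begin{proof}
The kernel of $R_\alpha$ depends only on $x-z$, so $\flat$ leaves it unchanged. The kernels of the subtracted terms are $\alpha x^\alpha(1-z)^{\alpha-1}$ and $\alpha x^{\alpha-1}(1-z)^\alpha$, and $\flat$ interchanges them. Apply Proposition \ref{flip}.
\end{proof}

\section{Integrated fields}

Let $T$ be the operator with the kernel $\chi$, and let $Qu=u-(u,1)$ be the centering. Then $\W=\X_T$ and $\B=\X_{TQ}$. As in \cite{NN}, we put
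$$
\overline{\X}=Q\X,\quad \X^{[0]}=T\X,\quad \X^{[1]}=T^*\X,\quad
\X^{\{0\}}=TQ\X,\quad \X^{\{1\}}=T^*Q\X.
$$
So $[0]$ and $[1]$ mean integration over $\{z\le x\}$ and $\{z\ge x\}$, and braces mean that the field is centered first. Strings of superscripts are performed from left to right, and $0^n$ stands for $n$ zeros.

We have $A^\flat=SA^*S$, where $(Su)(x)=u(\one-x)$, and this formula extends $\flat$ to all bounded operators. Like $*$, the operation $\flat$ reverses products, and it fixes $T$ and $Q$. Thus it reads any product of these operators backwards. The first theorem of this section contains Theorems 4.1 and 4.3 and Remarks 4.2 and 4.4 of \cite{NN}; for the earlier univariate cases see \cite{BNO}, \cite{N09}.

\begin{theorem}\label{ThInt}
For all $d\ge1$ and $n\ge0$,
$$
\B^{[0^n]}\sim\overline{\W^{[0^n]}},\qquad
\B^{\{0^n\}}\sim\overline{\W^{\{0^n\}}},\qquad
\B^{[1]}\sim\overline{\W^{[1]}},\qquad
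\B^{\{1\}}\sim\overline{\W^{\{1\}}}.
$$
\end{theorem}

\begin{proof}
In each relation the two sides have the laws of $\X_A$ and $\X_{A'}$, where, in the same order,
$$
\begin{array}{ll}
A=T^{n+1}Q, & A'=QT^{n+1}=A^\flat;\\[2pt]
A=(TQ)^{n+1},\qquad & A'=(QT)^{n+1}=A^\flat;\\[2pt]
A=T^*TQ, & A'=QT^*T=A^*;\\[2pt]
A=T^*QTQ, & A'=QT^*QT=A^*.
\end{array}
$$
Apply Proposition \ref{flip}.
\end{proof}

\begin{rem}
Let $\Pi$ be the centering in each of several chosen variables. Then $\Pi^\flat=\Pi$, and hence $\X_{T\Pi}\sim\Pi\W$. Choosing all variables, or one of two, we obtain the identities for the Brownian pillow and for the Kiefer field from \cite{DPY}, \cite{NN}.
\end{rem}

The next theorem needs no new comparison of spectra: it is the square of the first relation in Theorem \ref{ThInt}. The cases $n=0$ and $n=1$ are Theorem 4.5 and Remark 4.6 of \cite{NN}.

\begin{theorem}
For all $d\ge1$ and $n\ge0$,
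$$
\overline{\B^{[0^n1^{n+1}]}}\sim\big(\overline{\W^{[0^n]}}\big)^{[1^{n+1}]},
$$
and the common eigenvalues are the squares of those of $\B^{[0^n]}$. In particular, $\overline{\B^{[1]}}\sim\W^{\{1\}}$, with eigenvalues $\lambda_j^2$.
\end{theorem}

\begin{proof}
The two sides have the laws of $\X_{A^*A}$ with $A=T^{n+1}Q$ and with $A=QT^{n+1}$, respectively. The covariance operator of $\X_{A^*A}$ is $(A^*A)^2=K_{\X_{A^*}}^2$. By Proposition \ref{flip}, its non-zero eigenvalues are the squares of those of $K_{\X_A}$. By Theorem \ref{ThInt}, these are the same for the two choices of $A$.
\end{proof}

\section{Detrended and conditioned processes}

In this section $d=1$. We allow any subset of the terminal conditions, as in the bridges studied by Lachal \cite{Lach}. The case $J=\{0,\dots,n\}$ below is \cite[Theorem 5.1]{NN}.

\begin{theorem}
Let $J\subset\{0,\dots,n\}$. The process $W^{[0^n]}$ conditioned on
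$$
W^{[0^m]}(1)=0,\qquad m\in J,
$$
is spectrally equivalent to the process obtained from $W^{[0^n]}$ by subtracting its $L_2$-projection onto the span of the monomials $t^m$, $m\in J$.
\end{theorem}

\begin{proof}
Let $Q_J$ be the orthogonal projector onto the orthogonal complement of these monomials. The detrended process has the law of $X_A$ with $A=Q_JT^{n+1}$.

Since $m!\,W^{[0^m]}(1)=\int_0^1(1-z)^m\,dW(z)$, Gaussian conditioning projects the kernel of $W^{[0^n]}$, as a function of $z$, onto the orthogonal complement of the functions $(1-z)^m$, $m\in J$. This projector is $SQ_JS=Q_J^\flat$. So the conditioned process corresponds to the operator $T^{n+1}Q_J^\flat=A^\flat$, and Proposition \ref{flip} applies.
\end{proof}

\section{An application to the $\omega^2$-statistic}

The $\omega^2$-statistic for testing uniformity on $C$ is a degenerate $V$-statistic with the kernel
$$
{\cal Q}(x,y)=\prod_{k=1}^d\big(1-\max\{x_k,y_k\}\big)-\prod_{k=1}^d\frac{1-x_k^2}2-\prod_{k=1}^d\frac{1-y_k^2}2+3^{-d},
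$$
see \cite[Section 6]{NN}. The first product is $K_\W(\one-x,\one-y)$, and the other terms center it in both variables. Hence ${\cal Q}(x,y)=K_{\overline{\W}}(\one-x,\one-y)$, and ${\cal Q}$ has the eigenfunctions $g_j(x)=e_j(\one-x)$ with eigenvalues $\lambda_j$.

By Theorem \ref{ThMain}, the non-zero eigenvalues of ${\cal Q}$ are those of the pinned sheet, as was shown in \cite{NN}. In addition,
$$
f_j(x)=\int\limits_0^{x_1}\!\dots\!\int\limits_0^{x_d}g_j(z)\,dz.
$$
Thus the eigenfunctions of the pinned sheet are the primitives of the eigenfunctions of the $\omega^2$-kernel.

\section*{Concluding remarks}

The proof of Theorem \ref{ThMain} uses the cube only through two facts: it has total mass one, and the relation $z\in D_x$ is symmetric. So the proof applies to any symmetric measurable relation on a standard probability space, with $\W(x)$ defined as the white noise measure of $D_x$ and with $|D_x|$ in place of $\prod_kx_k$.

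Like the earlier methods, the argument compares the two spectra without computing either of them.

\end{document}
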